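\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A short proof on the size of universal graphs for spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kim and Kim~[arXiv:2508.19032] proved that some $n$-vertex graph with at most $\frac{14}{3}n\log_3 n+O(n)\approx 2.94\, n\log_2 n$ edges contains every $n$-vertex tree. We give a short, self-contained proof of this theorem, with the smaller bound $\frac52 n\log_2 n+8n$. Our graph has vertex set $\{1,\dots,n\}$, and each vertex $t$ is joined to the other vertices strictly between $t-2\lambda(t)$ and $t+3\lambda(t)$, where $\lambda(t)$ is the largest power of two dividing $t$. Universality follows from one induction, each step of which cuts an interval in two.
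\end{abstract}

\section{Introduction}

A graph is universal for a family $\mathcal F$ if every member of $\mathcal F$ is a subgraph of it. How few edges such a graph can have has been asked for many families, among them graphs of bounded degree \cite{AC}, graphs with a given number of edges \cite{BCEGS}, planar graphs \cite{EJM} and trees \cite{CG78,CG83}.

Following Chung and Graham, let $s(n)$ be the least number of edges in an $n$-vertex graph that contains every $n$-vertex tree. They gave a lower bound of order $n\log n$ in \cite{CG78}, and Gy\H ori, Li, Salia and Tompkins \cite{GLST} raised it to $n\ln n-O(n)$. In the other direction, Chung and Graham \cite{CG83} stated that $s(n)\le \frac52 n\log_2 n+O(n)$. Their argument has a gap \cite{FHT,KW,KK}, and the repaired argument gives the constant $\frac72$ in place of $\frac52$. Kim and Kim \cite{KK} improved on the repaired bound as follows.

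\begin{theorem}[Kim and Kim \cite{KK}]\label{thm:KK}
$s(n)\le \frac{14}{3}n\log_3 n+O(n)$.
\end{theorem}

The constant has since been lowered several times. Kaul, Kim, Kim and Wood \cite{KKKW} obtained $\frac{14}{5}n\log_2 n+O(n)$. Becker, Panagiotou and Pasch \cite{BPP} obtained $\frac{19}{6}n\log_3 n+O(n)$ from ternary trees, and also gave a simpler binary construction with about $2n\log_2 n$ edges. Finally, He, Salia and Tompkins \cite{HST} proved that $s(n)=(1+o(1))n\ln n$ by a considerably longer argument, which uses coloured separators, expanders and the rounding of fractional allocations.

In this paper, we give a short proof of Theorem~\ref{thm:KK}. It yields the constant that Chung and Graham originally stated.

\begin{theorem}\label{thm:main}
$s(n)\le \frac52 n\log_2 n+8n$ for every $n\ge 1$.
\end{theorem}

Since $\frac{14}{3}\log_3 2=2.94\ldots>\frac52$, Theorem~\ref{thm:main} implies Theorem~\ref{thm:KK}. The bounds in \cite{BPP,HST} are asymptotically smaller than ours, so our contribution is the proof and not the constant.

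\section{Preliminaries}\label{sec:prelim}

We write $|H|$ for the number of vertices of a graph $H$, and $H[S]$ for its subgraph induced by $S$. We call $H$ {\bf universal} if it contains every forest on $|H|$ vertices as a subgraph. An {\bf interval} is a finite nonempty set of consecutive positive integers. The powers of two are $1,2,4,\dots$, and $\lambda(t)$ denotes the largest of them that divides the positive integer $t$.

\begin{definition}\label{def:G}
Let $G$ be the graph on the positive integers obtained by joining each $t$ to every positive integer $u\neq t$ with
\[ t-2\lambda(t)<u<t+3\lambda(t). \]
\end{definition}

\begin{definition}
An element $h$ of an interval $I$ is a {\bf peak} of $I$ if $|u-h|<\lambda(h)$ for all $u\in I$.
\end{definition}

Every interval $I$ has a peak. Indeed, if $h\in I$ maximizes $\lambda$, then neither of $h\pm\lambda(h)$ lies in $I$, because both are multiples of $2\lambda(h)$.

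The only fact about forests that we need is the following standard lemma of Chung and Graham \cite{CG78,CG83}. We prove it to keep the paper self-contained.

\begin{lemma}\label{lem:sep}
Let $a\ge 0$ be an integer and let $F$ be a forest with $|F|>a$. Then there is a partition $V(F)=A\cup\{x\}\cup B$ such that no edge joins $A$ to $B$ and $a\le |A|\le 2a$. The sets $A$ and $B$ may be empty.
\end{lemma}

\begin{proof}
Among the partitions with no edge between $A$ and $B$ and with $|A|\ge a$, choose one with $|A|$ minimum. Such partitions exist, as we may take $B=\emptyset$. Suppose that $|A|>2a$. If $F[A]$ is disconnected, move its smallest component to $B$. If $F[A]$ is connected, then $x$ has at most one neighbour in $A$. Let $x'$ be this neighbour, or any vertex of $A$ if there is none, and pass to the partition $(A\setminus\{x'\})\cup\{x'\}\cup(B\cup\{x\})$. Either way $A$ shrinks, keeps at least $a$ vertices and still sends no edge to $B$, a contradiction.
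\end{proof}

\subsection{Proof overview}

The general plan is due to Chung and Graham \cite{CG83}. One arranges the host along a rooted tree, sends the vertex $x$ of Lemma~\ref{lem:sep} to a host vertex adjacent to all the others in use, and embeds $A$ and $B$ recursively into consecutive segments of the host. In \cite{CG83,KK,BPP} these segments come from the depth-first preorder, and parts of the host must be identified with smaller ``admissible'' graphs before the induction hypothesis applies. The gap in \cite{CG83} lies in such an identification. Kim and Kim \cite{KK} also need a second kind of tree partition and control over two marked vertices. The simplest earlier argument that we know is the binary one in \cite{BPP}, which works with admissible graphs and a three-part refinement of Lemma~\ref{lem:sep}. Our induction hypothesis is closest to that of Frati, Hoffmann and T\'oth \cite{FHT}, who embed trees into intervals of the preorder, with a prescribed vertex sent to the highest vertex of the interval.

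We number the binary tree in in-order instead. The subtree rooted at $t$ then consists of the integers at distance less than $\lambda(t)$ from $t$, and the peak of an interval is its highest vertex. We show that an interval is universal even when its peak $h$ is deleted. To do so, we spend a second highest vertex $t$ on $x$, which leaves two holes in the interval:
\[
\underbrace{\bullet\ \cdots\ \bullet}_{a}\quad t\quad \underbrace{\bullet\ \bullet\ \cdots\ \bullet\ \bullet}_{\text{at least } a}\quad h\quad \bullet\ \cdots\ \bullet
\]
There are at least as many vertices between the holes as beyond $t$. Hence, whichever size between $a$ and $2a$ Lemma~\ref{lem:sep} returns, the corresponding cut falls between the holes. Each side is again an interval with its peak deleted, and the induction hypothesis applies to it as it stands.

We prove universality in Section~\ref{sec:univ} and count the edges in Section~\ref{sec:count}. Section~\ref{sec:int} records a consequence for interval-universal graphs.

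\section{Universality of an interval without its peak}\label{sec:univ}

\begin{lemma}\label{lem:main}
If $h$ is a peak of an interval $I$, then $G[I\setminus\{h\}]$ is universal.
\end{lemma}

\begin{proof}
We use induction on $|I|$. If $|I|=1$, there is nothing to embed. Let $|I|\ge 2$ and let $F$ be a forest on $|I|-1$ vertices.

Let $q$ be the largest power of two such that $I$ contains $h-q$ or $h+q$. Put $t=h-q$ if $h-q\in I$, and $t=h+q$ otherwise. As $h$ is a peak, we have $q<\lambda(h)$. Thus $2q$ divides $h$, and so $\lambda(t)=q$. Neither of $h\pm 2q$ lies in $I$, and $h-q\notin I$ when $t=h+q$. Therefore
\begin{equation}\label{eq:range}
I\subseteq (t-q,\ t+3q)\ \text{ if } t=h-q, \qquad\text{and}\qquad I\subseteq (t-2q,\ t+q)\ \text{ if } t=h+q.
\end{equation}
By Definition~\ref{def:G}, the vertex $t$ is adjacent to every other element of $I$.

List $I$ as $u_0,u_1,\dots$, in increasing order if $t<h$ and in decreasing order if $t>h$. Then $t=u_a$ and $h=u_{a+q}$ for some $a\ge 0$, and $a<q$ by \eqref{eq:range}. Since $|F|\ge a+q>a$, Lemma~\ref{lem:sep} gives a partition $V(F)=A\cup\{x\}\cup B$ with no edge between $A$ and $B$ and with $a\le |A|\le 2a$. Let
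\[ J=\{u_0,\dots,u_{|A|}\}\qquad\text{and}\qquad K=I\setminus J. \]
From $a\le |A|\le 2a<a+q$ we get $t\in J$ and $h\in K$, so $J$ and $K$ are intervals shorter than $I$. Every element of $J$ is within distance $a<\lambda(t)$ of $t$, so $t$ is a peak of $J$. Also $h$ is a peak of $K$, because $K\subseteq I$.

We have $|A|=|J|-1$ and $|B|=|K|-1$. By the induction hypothesis, $F[A]$ embeds into $G[J\setminus\{t\}]$ and $F[B]$ embeds into $G[K\setminus\{h\}]$. Map $x$ to $t$. All remaining edges of $F$ are incident with $x$, and $t$ is adjacent to every other element of $I$. Hence we have embedded $F$ into $G[I\setminus\{h\}]$.
\end{proof}

\section{A sparse universal graph on $n$ vertices}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First, $G[I]$ is universal for every interval $I$. Indeed, a peak $h$ of $I$ is adjacent to every other element of $I$ by Definition~\ref{def:G}. So, given a forest on $|I|$ vertices, we may map any one vertex to $h$ and embed the rest by Lemma~\ref{lem:main}.

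It remains to count the edges of $G_n=G[\{1,\dots,n\}]$. In Definition~\ref{def:G}, the vertex $t$ creates fewer than $5\lambda(t)$ edges. For a power of two $q$, the vertices with $\lambda(t)=q$ are the odd multiples of $q$, and at most $\frac{n+q}{2q}$ of them lie in $\{1,\dots,n\}$. There are at most $\log_2 n+1$ powers of two $q\le n$, and their sum is less than $2n$. Summing over these $q$, we obtain
\[
e(G_n)\le \sum_{q} 5q\cdot\frac{n+q}{2q}\le \frac52 n(\log_2 n+1)+5n\le \frac52 n\log_2 n+8n. \qedhere
\]
\end{proof}

\section{Interval-universality}\label{sec:int}

Kim and Kim \cite{KK} call a graph {\bf interval-universal} if its vertices can be ordered so that, for every $m$, any $m$ consecutive vertices induce a graph containing all $m$-vertex trees. They write $s^{int}(n)$ for the least number of edges in such a graph on $n$ vertices, and they prove
\[ (1-o(1))\,n\log_2 n\le s^{int}(n)\le \frac{14}{3}n\log_3 n+O(n). \]
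We saw in Section~\ref{sec:count} that every interval induces a universal subgraph of $G$. Thus $G_n$ is interval-universal in its natural order, and the same proof covers this upper bound too.

\begin{theorem}
$s^{int}(n)\le \frac52 n\log_2 n+8n$ for every $n\ge 1$.
\end{theorem}

We do not claim that $\frac52$ is the best available constant here, since the embeddings in \cite{BPP} also fill consecutive segments of a fixed order. By \cite{HST} and the lower bound above, $s^{int}(n)$ exceeds $s(n)$ by a factor of at least $1/\ln 2-o(1)$. The asymptotic formula for $s(n)$ therefore does not settle the following question.

\begin{problem}
What is the smallest constant $c$ such that $s^{int}(n)\le (c+o(1))\,n\log_2 n$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AC}
N.~Alon and M.~Capalbo.
Sparse universal graphs for bounded-degree graphs.
\emph{Random Structures \& Algorithms}, 31(2):123--133, 2007.

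\bibitem{BCEGS}
L.~Babai, F.~Chung, P.~Erd\H os, R.~Graham, and J.~Spencer.
On graphs which contain all sparse graphs.
\emph{North-Holland Mathematics Studies}, 60:21--26, 1982.

\bibitem{BPP}
J.~Becker, K.~Panagiotou, and M.~Pasch.
Improved universal graphs for trees.
arXiv:2602.11840, 2026.

\bibitem{CG78}
F.~Chung and R.~Graham.
On graphs which contain all small trees.
\emph{Journal of Combinatorial Theory, Series B}, 24:14--23, 1978.

\bibitem{CG83}
F.~Chung and R.~Graham.
On universal graphs for spanning trees.
\emph{Journal of the London Mathematical Society}, s2-27(2):203--211, 1983.

\bibitem{EJM}
L.~Esperet, G.~Joret, and P.~Morin.
Sparse universal graphs for planarity.
\emph{Journal of the London Mathematical Society}, 108(4):1333--1357, 2023.

\bibitem{FHT}
F.~Frati, M.~Hoffmann, and Cs.~D.~T\'oth.
Universal geometric graphs.
arXiv:2006.11262, 2020.

\bibitem{GLST}
E.~Gy\H ori, B.~Li, N.~Salia, and C.~Tompkins.
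A note on universal graphs for spanning trees.
\emph{Discrete Applied Mathematics}, 362:146--147, 2025.

\bibitem{HST}
Z.~He, N.~Salia, and C.~Tompkins.
Universal graphs for spanning trees.
arXiv:2612.11535, 2026.

\bibitem{KKKW}
N.~Kaul, J.~Kim, M.~Kim, and D.~R.~Wood.
On universal graphs for trees and tree-like graphs.
Preprint, 2025.

\bibitem{KW}
N.~Kaul and D.~R.~Wood.
On universal graphs for trees and treewidth $k$ graphs.
arXiv:2508.03335, 2025.

\bibitem{KK}
J.~Kim and M.~Kim.
On the size of universal graphs for spanning trees.
arXiv:2508.19032, 2025.

\end{thebibliography}

\end{document}
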